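\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Almost toric fibrations on K3 surfaces via averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakravarthy and Groman showed that, for a type III Kulikov model tamed by a symplectic form, almost toric fibrations on the components of the central fiber give rise to an almost toric fibration of the smooth fiber over the intersection complex. We give a short elementary proof. The torus actions defined by the fibrations near the double curves extend to the total space, and we average the symplectic form and the logarithmic differential of the projection over them. This does not change the symplectic type of the nearby fibers, and near the $1$-skeleton the desired fibration becomes a moment map. The proof uses no pseudoholomorphic curves and no classification results in dimension four. It also removes the assumption that the form is K\"ahler near the triple points.
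\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of the main result}
Let $\pi:\cX\to D$ be a proper holomorphic map from a smooth threefold to a disk which, away from the origin, is a submersion whose fibers $\cX_t$ are K3 surfaces. It is a \emph{Kulikov model} if $K_\cX$ is trivial and $\cX_0=\bigcup_iX_i$ is a reduced normal crossings divisor. For a model of \emph{type III} the components $X_i$ are rational surfaces, the double curves on each of them form a cycle, and the dual complex triangulates $S^2$. As in \cite{CG}, the components are taken to be smooth.

An \emph{almost toric fibration} (ATF) of a symplectic $4$-manifold is a proper Lagrangian fibration with connected fibers over a surface with corners. It has elliptic singularities over the boundary, focus-focus singularities over finitely many interior \emph{nodes}, and no other singularities. By the action-angle theorem, the base minus the nodes is integral affine. Over an affine chart the fibration is the moment map of an effective action of $\R^2/\Z^2$ whose orbits are the fibers, and over a corner this is the standard action on $\C^2$. See \cite{Sym}.

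\begin{defn}\label{dfModel}
A \emph{tamed Kulikov model} is a Kulikov model of type III together with
\begin{itemize}
\item a symplectic form $\om$ on $\cX$ which tames the complex structure, and
\item ATFs $\mu_i:(X_i,\om)\to B_i$ such that $\mu_i^{-1}(\partial B_i)$ is the union of the double curves on $X_i$.
\end{itemize}
\end{defn}

\begin{rmk}
The \emph{symplectic Kulikov models} of \cite[Definition 1.2]{CG} are the tamed models in which $\om$ is compatible with the complex structure near the triple points and the double curves meet orthogonally. We assume neither condition, although the second follows from the existence of the $\mu_i$.
\end{rmk}

The corners of $B_i$ correspond to triple points. Its edges correspond to double curves, and the affine length of an edge is the area of its curve. We can therefore glue the $B_i$ along corresponding edges by affine maps which match corresponding corners. The resulting sphere is the \emph{intersection complex} $B=\Delta_\cX$.

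Label the three faces at a vertex $B_1,B_2,B_3$. Near the vertex, let $\rho_a$ be the continuous function which is integral affine on each face, vanishes on $B_a$, and has slope $1$ along the edge not contained in $B_a$. Then $(\rho_1,\rho_2,\rho_3)$ identifies $B$ locally with $\partial\R^3_{\geq0}$. Projecting along $(1,1,1)$ gives the \emph{canonical chart}
\[
(\rho_1-\rho_3,\ \rho_2-\rho_3)
\]
of \cite[Definition 2.5]{CG}. We prove the following two statements, which contain \cite[Lemma 1.5, Theorem 2.11]{CG} and the main result \cite[Theorem 1.6]{CG} respectively.

\begin{lemma}\label{lmAffine}
For a tamed Kulikov model, $\Delta_\cX$ has a unique nodal integral affine structure which has no nodes on the $1$-skeleton, restricts to the given structure on each $B_i$, and contains the canonical charts.
\end{lemma}

\begin{thm}\label{thmMain}
For a tamed Kulikov model and any $t\neq0$, there is an almost toric fibration $\mu:(\cX_t,\om|_{\cX_t})\to\Delta_\cX$ which induces the structure of Lemma \ref{lmAffine}. Given a compact set $B'$ disjoint from the $1$-skeleton, $\mu$ can be chosen isomorphic to $\mu_i$ over $B'\cap B_i$ for every $i$.
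\end{thm}

We do not revisit the application to hypersurfaces in toric Fano threefolds given in \cite[\S4]{CG}.

\subsection{The general context}
Theorem \ref{thmMain} is a weak symplectic form of the SYZ conjecture. The method of moving a torus fibration from a degenerate fiber to a smooth one by parallel transport is due to Ruan \cite{Ruan}. Its drawback is that the resulting map is generally not smooth at the points which flow into the singular locus.

Chakravarthy and Groman \cite{CG} correct this at the vertices of $B$ by making $\pi$ torus invariant near the triple points. After a study of the continuity of parallel transport, they are left with a gap over each edge. They identify the preimage of the gap using Wendl's classification of fillings of $T^3$ \cite{Wen} and a Torelli theorem for symplectic log Calabi--Yau pairs \cite{LMN}, and then prove an interpolation theorem for ATFs to close it. We know of no other proof in this generality. For certain projective degenerations, Hacking and Keating \cite[\S3]{HK} also identify the smooth fiber with an almost toric K3 surface.

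Our proof makes the degeneration torus invariant along the whole of each double curve, so that no gap arises. It uses no result of \cite{CG}, but it takes three ideas from there: matching the $\mu_i$ on the double curves, selecting the affine functions among the piecewise affine ones by a weight, and allowing $\pi$ to be modified.

Standardizing a symplectic form near a normal crossings divisor is familiar from symplectic sums \cite{Gom,FMZ}. Evans and Mauri \cite{EM} use such a standardization to build Lagrangian torus fibrations near the $1$-dimensional stratum of a divisor. Real oriented blow-ups are used to construct torus fibrations in \cite{Arg,FP}. Averaging over a compatible system of local torus actions goes back to Cheeger and Gromov \cite{ChG}. Our contribution is the observation that such averaging, applied to $\om$ and $d\log\pi$, preserves both the form on the central fiber and the symplectomorphism type of the nearby fibers.

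\subsection{Outline of the proof of Theorem \ref{thmMain}}
There are two steps.
\begin{itemize}
\item In the \emph{preparatory step} we make the $\mu_i$ agree on the double curves. A $3$-torus then acts on $\cX_0$ near each double curve, and we extend these actions smoothly to $\cX$. The extensions need not preserve $\om$, $\pi$ or the complex structure.
\item In the \emph{averaging step} we replace $\om$ and $d\log\pi$ near the double curves by their averages. By Moser's argument the new fibers are symplectomorphic to the old ones. Near each double curve a $2$-torus acts freely on them, and its moment map is the desired fibration. Elsewhere we use parallel transport from the smooth part of $\cX_0$.
\end{itemize}
Apart from action-angle coordinates and basic differential topology, we need only two classical facts about the $2$-sphere, stated in \S\ref{secMatch}.

\section{The preparatory step}

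In this section we construct the local torus actions and prove Lemma \ref{lmAffine}. We write $C_e$ for the double curve over a closed edge $e$, and $Z=\bigcup_eC_e$. Hamiltonian vector fields are defined by $\iota_\xi\om=-dH$, and circle actions have period $1$.

\subsection{Matching the fibrations on the central fiber}\label{secMatch}
We recall two facts about a $2$-sphere with an area form.
\begin{itemize}
\item Two moment maps of effective circle actions with the same image differ by a symplectomorphism \cite{Del}.
\item The group $\Symp(S^2)$ is path connected \cite{Sma,Mos}.
\end{itemize}
The space of ordered pairs of distinct points of $S^2$ is simply connected. So the subgroup of $\Symp(S^2)$ fixing two given points is path connected as well.

\begin{lemma}\label{lmMatch}
After precomposing each $\mu_i$ with a symplectomorphism of $X_i$ preserving every double curve, the $\mu_i$ glue to a continuous map $\mu_0:\cX_0\to B$.
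\end{lemma}
\begin{proof}
Let $C=C_e\subset X_i\cap X_j$ have triple points $p,q$. By the facts above, $\mu_j|_C=\mu_i\circ\varphi$, where $\varphi$ is the time $1$ map of a Hamiltonian $H_s$ on $C$ with $dH_s=0$ at $p$ and $q$ for all $s$.

The fibration $\mu_i$ defines a $2$-torus action near $C$ in $X_i$. Let $\pr$ be the projection of an equivariant tubular neighborhood onto $C$. Its fibers meet $C$ $\om$-orthogonally, since $TC$ has only one complement invariant under the circle fixing $C$. It maps the adjacent double curves to $p$ and $q$, since each of them is fixed by a circle which rotates $C$.

Let $\rho\geq0$ be an affine function defining $e$ in $B_i$, and let $\chi$ be a cutoff function with small support, equal to $1$ near $0$. Consider the Hamiltonian
\[
\chi(\rho\circ\mu_i)\cdot(H_s\circ\pr)
\]
on $X_i$. Along $C$ its vector field is that of $H_s$. Along the adjacent double curves $d(H_s\circ\pr)=0$, so there the vector field is tangent to the fibers of $\mu_i$. Its time $1$ map $\psi$ therefore restricts to $\varphi$ on $C$ and preserves $\mu_i$ on all other double curves. Replace $\mu_i$ by $\mu_i\circ\psi$, and repeat for every edge.
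\end{proof}

This does not affect the affine structures on the $B_i$. We assume from now on that it has been done.

\subsection{Torus actions on the total space}
Let $\cA_e$ be the group of germs along $e$ of continuous functions on $B$ which are integral affine on each face. Near a vertex, such a function is specified by its value and by its three slopes along the edges, which are arbitrary integers. A germ at one end of $e$ continues uniquely along the two faces containing $e$. These faces contain all three edges at the other end, so the germ continues uniquely to an element of $\cA_e$. Thus the functions $\rho_1,\rho_2,\rho_3$ at either end of $e$ form a basis of the lattice $\Lambda_e=\cA_e/\R$. Put
\[
T_e=(\Lambda_e\otimes\R)/\Lambda_e.
\]
These bases identify the tori of the three edges at any vertex.

For $f\in\cA_e$, the Hamiltonian $f\circ\mu_0$ generates a circle action near $C_e$ on each component of $\cX_0$. On a double curve the actions coming from the two sides agree, both being generated by the restriction of $f\circ\mu_0$. Hence $T_e$ acts on a neighborhood of $C_e$ in $\cX_0$. The action preserves $\om$ on each component, and its orbits are the fibers of $\mu_0$.

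\begin{prop}\label{propAction}
There are open tubular neighborhoods $U_e=U_e(\delta)$ of $C_e$ in $\cX$, of any small radius $\delta$, which are invariant under smooth actions of $T_e$ with the following properties.
\begin{enumerate}
\item The action extends the one on $U_e\cap\cX_0$ and is free on $U_e\setminus\cX_0$.
\item For $e\neq e'$, the set $U_e\cap U_{e'}$ consists of a polydisk around each point of $C_e\cap C_{e'}$. Both actions preserve this polydisk, and they agree on it.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: Triple points.} Take coordinates at a triple point in which $\cX_0=\{z_1z_2z_3=0\}$, and let $T$ be the torus of the corresponding vertex. The derivatives at $0$ of its actions on the three axes define a real linear action $L$ on $\C^3$. Following Bochner \cite{Boc}, set
\[
b(z)=\int_TL_g^{-1}(g\cdot z)\,dg,\qquad z\in\cX_0\text{ near }0.
\]
Then $b(g\cdot z)=L_gb(z)$, and $b$ maps each coordinate plane smoothly to itself, with derivative the identity at $0$. The expression
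\[
b(0,z_2,z_3)+b(z_1,0,z_3)+b(z_1,z_2,0)-b(z_1,0,0)-b(0,z_2,0)-b(0,0,z_3)
\]
extends $b$ to $\C^3$ near $0$, again with derivative the identity at $0$. It thus defines a smooth chart in which $\cX_0$ is the union of the coordinate planes and $T$ acts on $\cX_0$ by $L$. Fix a Riemannian metric on $\cX$ which near each triple point is constant and $L$-invariant in this chart, and denote its exponential map by $\exp$.

\medskip\noindent\textit{Step 2: Double curves.} Let $X_1,X_2$ be the components containing $C=C_e$. For $a=1,2$, restrict the metric to $X_a$ and average it over $T_e$ near $C$. This does not change it near the triple points. Let $N_a\subset TX_a|_C$ be the normal bundle of $C$ and let $\exp^a$ be the exponential map for the averaged metric. Define a map from a neighborhood of the zero section of $N_1\oplus N_2$ to $\cX$ by
\[
\Phi(x,u_1,u_2)=\exp_x\bigl(\exp_x^{-1}(\exp^1_xu_1)+\exp_x^{-1}(\exp^2_xu_2)\bigr).
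\]
Along $C$ its derivative is the identity of $TC\oplus N_1\oplus N_2=T\cX|_C$, so it embeds $\{|u_1|,|u_2|<\delta\}$ for small $\delta$. Let $U_e(\delta)$ be the image, and use $\Phi$ to carry over the linear action of $T_e$ on $N_1\oplus N_2$.

On $N_a$ the map $\Phi$ equals $\exp^a$, which is equivariant. Near the two triple points, $\Phi(x,u_1,u_2)=x+u_1+u_2$ in the chart of Step 1, so there the action is $L$. For small $\delta$, the other components and the other tubes meet $U_e$ only in these two regions. This proves (2) and the first half of (1).

Finally, the circles generated by $\rho_1$ and $\rho_2$ fix $X_1$ and $X_2$, and rotate $N_2$ and $N_1$ with weight one, respectively. The circle generated by $\rho_3$ acts freely on $C$ minus the triple points. So the action is free off $\cX_0$.
\end{proof}

\subsection{The integral affine structure}
\begin{proof}[Proof of Lemma \ref{lmAffine}]
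For $f\in\cA_e$, let $\wt(f)$ be the winding number of $\pi$ along an orbit in $U_e\setminus\cX_0$ of the circle action associated with $f$. Since $U_e\setminus\cX_0$ is connected, this is a well defined homomorphism $\cA_e\to\Z$. At either end of $e$, the circle generated by $\rho_a$ fixes $X_a$ and turns its normal plane once. It does so in the positive sense, because $\om$ is positive on complex lines. As $\pi$ vanishes simply on $X_a$, we get $\wt(\rho_a)=1$. Therefore the components of the canonical chart at \emph{either} end form a basis of $\ker(\wt)/\R$.

Let $\phi_e=(f_1,f_2)$ be the continuation along $e$ of the canonical chart at one end. At the other end it differs from the canonical chart by an element of $GL_2(\Z)\ltimes\R^2$. It is an integral affine chart on each face and is injective on $e$. It sends the two faces containing $e$ to opposite sides of $\phi_e(e)$, since it does so at the ends. Hence $\phi_e$ is a chart on a neighborhood of $e$, and these charts define the required structure. In any other structure as in the lemma, the canonical chart continues along $e$ to a chart which is affine on each face and so equals $\phi_e$. This proves uniqueness.
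\end{proof}

We denote by $S_e\subset T_e$ the $2$-torus generated by $f_1$ and $f_2$.

\section{The averaging step}

Since the actions are not holomorphic, averaging $d\log\pi$ produces functions which are best described in polar coordinates. Near a point of $\cX_0$ choose holomorphic coordinates with $\pi=z_1\cdots z_k$, and write $z_a=r_ae^{i\theta_a}$ for $a\leq k$. Allowing $r_a=0$ gives charts of a manifold with corners, the \emph{real oriented blow-up} $\hat\cX\to\cX$.

If a local diffeomorphism $g$ preserves each component of $\cX_0$, then Hadamard's lemma gives $z_a\circ g=r_aG_a$, where $G_a$ is smooth in polar coordinates and nowhere zero. So $g$ lifts to $\hat\cX$, and $(\pi\circ g)/\pi$ is smooth and nowhere zero on $\hat\cX$. The same holds for smooth families of such $g$.

We call the $\theta_a$-circles in $\{r_a=0\}$ \emph{boundary circles}. They are the fibers of $\hat\cX$ over $\cX_0\setminus Z$ and the limits of these fibers. Hence the lifted action of $T_e$ permutes them, preserving their orientations.

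\begin{defn}
A function $\varpi=\pi e^h$, where $h:\hat\cX\to\C$ is smooth with compact support, is \emph{admissible} if $\arg\varpi$ has positive derivative along every boundary circle.
\end{defn}

For example, $\pi$ is admissible. The theorem will follow from the next two propositions.

\begin{prop}\label{propAverage}
There are a $1$-form $\beta$ on $\cX$ whose pullback to every $X_i$ vanishes and an admissible function $\pi_1$ such that $\om_1=\om+d\beta$ and $d\log\pi_1$ are $T_e$-invariant near $C_e$ for every edge $e$.
\end{prop}

\begin{prop}\label{propMoser}
Every small $t>0$ is a regular value of $\pi_1$, and $F_t=\pi_1^{-1}(t)$ with the form $\om_1$ is symplectomorphic to $(\cX_t,\om)$.
\end{prop}

We use \emph{parallel transport} in the following form. Let $\tau:Y\to\R$ be a submersion and let $\Omega$ be a closed $2$-form on $Y$ which is nondegenerate on the level sets. There is a unique vector field $v$ with $\iota_v\Omega=0$ and $d\tau(v)=1$. Where defined, its flow maps level sets symplectically to level sets. Moreover, as in \cite{Ruan,CG},
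\begin{equation}\label{eqConserved}
dH(v)=0\quad\text{whenever }dH=-\iota_\xi\Omega\text{ for a vector field $\xi$ on }Y.
\end{equation}

\subsection{Proof of Theorem \ref{thmMain}}
\begin{proof}[Proof of Theorem \ref{thmMain} assuming Propositions \ref{propAverage} and \ref{propMoser}]
Parallel transport along paths in $D\setminus\{0\}$ identifies all the smooth fibers of $\pi$. So it suffices to construct $\mu$ on $(F_t,\om_1)$ for one small $t>0$. Enlarge $B'$ so that its interior is nonempty and contains all the nodes. Write $U(\delta)=\bigcup_eU_e(\delta)$.

\medskip\noindent\textit{Step 1: Near the double curves.} Shrink the tubes so that $\om_1$ and $d\log\pi_1$ are invariant on them. For $f\in\cA_e$ let $\xi_f$ be the vector field generating the corresponding circle action on $U_e$. The function $d\log\pi_1(\xi_f)$ is constant on each orbit. If $\wt(f)=0$, its integral over the orbit vanishes, since $\pi_1$ and $\pi$ have the same winding numbers. Thus $\pi_1$ is $S_e$-invariant.

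The form $\iota_{\xi_f}\om_1$ is closed and pulls back to $-d(f\circ\mu_0)$ on each component of $\cX_0$. Since $U_e$ is simply connected and $U_e\cap\cX_0$ is connected, $f\circ\mu_0$ extends uniquely to a function $\tilde f$ on $U_e$ with $d\tilde f=-\iota_{\xi_f}\om_1$. By uniqueness, $\tilde f$ is invariant. Set
\[
m=\phi_e^{-1}\circ(\tilde f_1,\tilde f_2)\quad\text{near }C_e.
\]
The same uniqueness holds on the polydisks of Proposition \ref{propAction}, and the charts $\phi_e$ differ by affine maps, so these definitions agree on overlaps. Fix $\delta$ so small that all of this holds on $U(3\delta)$ and that $m(U(3\delta))$ misses $B'$. Note that $m=\mu_0$ on $\cX_0\cap U(3\delta)$.

On $F_t\cap U_e(3\delta)$ the torus $S_e$ acts freely with moment map $\phi_e\circ m$. So there $m$ is a submersion, the components of its fibers are Lagrangian $S_e$-orbits, and $\phi_e$ gives action coordinates.

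\medskip\noindent\textit{Step 2: Away from the double curves.} In the part of $\hat\cX$ lying over $\cX\setminus Z$, consider
\[
Y=\{\arg\pi_1=0,\ |\pi_1|<\epsilon\}
\]
for small $\epsilon$. On each boundary circle, $\arg\pi_1$ has degree one and positive derivative, so it has exactly one zero, which is transverse. Hence $Y$ is a manifold with boundary, and $\partial Y$ projects diffeomorphically onto $\cX_0\setminus Z$. The function $|\pi_1|$, which near $\partial Y$ is $r_1e^{\re h}$, is a submersion on $Y$. Its positive level sets are the $F_t$, and its zero set is $\partial Y$, on which $\om_1=\om$. So the pullback of $\om_1$ is nondegenerate on every level set.

The set $K=\cX_0\setminus\overline{U(\delta)}$ is a union of fibers of $\mu_0$, and is open and relatively compact in $\partial Y$. For small $t$, parallel transport gives symplectic embeddings $P_t:K\to F_t$ which sweep out a neighborhood of $K$ in $Y$. By compactness, for $t$ small enough,
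\begin{itemize}
\item $F_t$ is covered by $U(2\delta)$ and $P_t(K)$, and
\item every trajectory from $K$ to $F_t$ which ends in $U(2\delta)$ lies in $U(3\delta)$.
\end{itemize}

\medskip\noindent\textit{Step 3: Gluing.} The fields $\xi_{f_1},\xi_{f_2}$ preserve $\pi_1$ and so are tangent to $Y$. By \eqref{eqConserved}, $m$ is constant on trajectories in $U(3\delta)$. We therefore obtain a well defined smooth map $\mu:F_t\to B$ by setting
\[
\mu=\begin{cases}
m&\text{on }F_t\cap U(2\delta),\\
\mu_0\circ P_t^{-1}&\text{on }P_t(K).
\end{cases}
\]
Over $B'$, the map $P_t$ identifies $\mu_0$ with $\mu$. Over the complement of the nodes, which is connected, $\mu$ is a proper Lagrangian submersion and hence a fiber bundle. Its fibers are connected because those over $B'$ are. So $\mu$ is an ATF. Its action coordinates are the $\phi_e$ on the first set and those of the $\mu_i$ on the second, so it induces the structure of Lemma \ref{lmAffine}.
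\end{proof}

\subsection{Proof of Proposition \ref{propAverage}}
Let $Q\subset\Lambda_e\otimes\R$ be the cube $[-\frac12,\frac12]^3$ in some basis of $\Lambda_e$. For $\xi\in Q$ we also write $\xi$ for the corresponding vector field on $U_e$, and $g_\xi$ for its time $1$ map. For a closed form $\eta$ on $U_e$ or on $U_e\setminus\cX_0$, put
\[
I_e\eta=\int_Q\int_0^1g_{s\xi}^*(\iota_\xi\eta)\,ds\,d\xi .
\]
This operator has two properties.
\begin{enumerate}
\item[(a)] By Cartan's formula, $\eta+dI_e\eta=\int_Qg_\xi^*\eta\,d\xi$ is the average of $\eta$ over $T_e$.
\item[(b)] If the pullback of $\eta$ to an invariant submanifold (possibly open) is invariant, then the pullback of $I_e\eta$ vanishes. Indeed, the integrand is then $\iota_\xi\eta$, which is odd in $\xi$.
\end{enumerate}
Choose $\chi_e:\cX\to[0,1]$ with compact support in $U_e(\delta)$ and equal to $1$ on $U_e(\delta/2)$. Starting from $(\eta,\varpi)=(\om,\pi)$, go through the edges one at a time, making the replacements
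\[
\eta\mapsto\eta+d(\chi_eI_e\eta),\qquad \varpi\mapsto\varpi\exp(\chi_eI_e\,d\log\varpi).
\]
Let $(\om_1,\pi_1)$ be the final result, and let $\beta$ be the sum of the forms $\chi_eI_e\eta$ that occur.

By (a), the step for $e$ makes $\eta$ and $d\log\varpi$ invariant on $U_e(\delta/2)$. A later step, for $e'$, changes nothing on this set, by Proposition \ref{propAction}(2) and by (b) applied to $U_e(\delta/2)\cap U_{e'}(\delta)$. Since $\om|_{X_i}$ is invariant, (b) also shows inductively that each $\chi_eI_e\eta$ pulls back to zero on every $X_i$.

It remains to check that each step preserves admissibility. We have
\[
I_e\,d\log\varpi=\int_Q\log\frac{\varpi\circ g_\xi}{\varpi}\,d\xi,
\]
where the branch of the logarithm vanishes at $\xi=0$. This function is smooth on the blow-up of $U_e$. Along a boundary circle $\chi_e$ is constant, so there the differential of the new argument is
\[
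(1-\chi_e)\,d\arg\varpi+\chi_e\int_Qg_\xi^*(d\arg\varpi)\,d\xi.
\]
This is positive because $g_\xi$ permutes the oriented boundary circles. \qed

\subsection{Proof of Proposition \ref{propMoser}}
Write $\pi_1=\pi e^h$. For $s\in[0,1]$ put $\om_s=\om+s\,d\beta$ and $\pi_s=\pi e^{sh}$. We deform first the form and then the function. The forms $\om_s$ need not be symplectic on $\cX$, but the following lemma shows that they are symplectic on the fibers that matter.

\begin{lemma}\label{lmPositive}
There is a neighborhood $O$ of $\cX_0$ such that on $O\setminus\cX_0$, for all $s\in[0,1]$,
\[
\om_s^2\wedge d\log|\pi|\wedge d\arg\pi>0\quad\text{and}\quad\om_1^2\wedge d\log|\pi_s|\wedge d\arg\pi_s>0
\]
with respect to the complex orientation.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propMoser} assuming Lemma \ref{lmPositive}]
Since $h$ is bounded and $\pi$ is proper, for small $t>0$ all the sets $\pi_s^{-1}(t)$ lie in a compact subset of $O\setminus\cX_0$. By the first inequality, each $\om_s$ is symplectic on $\cX_t$. By the second, $t$ is a regular value of each $\pi_s$, and $\om_1$ is symplectic on $\pi_s^{-1}(t)$. Parallel transport with $\tau=s$ on the compact manifolds
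\[
\bigl(\cX_t\times[0,1],\ \om+d(s\beta)\bigr)\quad\text{and}\quad\bigl(\{(x,s):\pi_s(x)=t\},\ \om_1\bigr)
\]
gives $(\cX_t,\om)\cong(\cX_t,\om_1)\cong(F_t,\om_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmPositive}]
We work near a point $p\in\cX_0$, in holomorphic coordinates $z_a=x_a+iy_a$ centered at $p$ with $\pi=z_1\cdots z_k$. Indices $a,b$ run from $1$ to $k$. We write $X_a=\{z_a=0\}$ and let $\nu_a$ be the real span of $dx_a,dy_a$. For a complex covector $\lambda$ define the quadratic form $q_s$ by
\[
\om_s(p)^2\wedge\re\lambda\wedge\im\lambda=q_s(\lambda)\,\mathrm{vol},
\]
where $\mathrm{vol}$ is the Euclidean volume form. Replacing $\om_s(p)$ by the value of $\om_s$ at a nearby point changes this by $o(1)|\lambda|^2$. So it suffices to prove that near $p$
\begin{equation}\label{eqGoal}
q_s(d\log\pi)\geq c\,|d\log\pi|^2>0,\qquad q_1(d\log\pi_s)\geq c\,|d\log\pi_s|^2>0.
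\end{equation}
Here and below, $c$ denotes positive constants independent of $s$.

\medskip\noindent\textit{Step 1: The form $q_1$ is diagonal.} Let $a\neq b$, so that $p$ lies on a double curve $C_e\subset X_a\cap X_b$. Consider the half turn in the circle of $T_e$ which fixes $X_a$. Its derivative at $p$ is $+1$ on $T_pX_a$ and $-1$ on a complementary plane contained in $T_pX_b$. It thus acts by $-1$ on $\nu_a$ and by $+1$ on $\nu_b$, while preserving $\om_1(p)$ and $\mathrm{vol}$. Hence $\om_1(p)^2\wedge\nu_a\wedge\nu_b=0$.

On the other hand, $\om_1$ and $\om$ agree on $X_a$, so $\kappa_a:=q_1(dz_a)$ is positive by tameness. For $\lambda_a\in\nu_a\otimes\C$ write $\re\lambda_a\wedge\im\lambda_a=\det(\lambda_a)\,dx_a\wedge dy_a$. We conclude that
\begin{equation}\label{eqDiagonal}
q_1\Bigl(\sum_a\lambda_a\Bigr)=\sum_a\kappa_a\det(\lambda_a).
\end{equation}

\medskip\noindent\textit{Step 2: Deforming the form.} The form $\sigma=d\beta(p)$ vanishes on $T_pX_a$, so each of its monomials has a factor in $\nu_a$. Since $\dim\nu_a=2$, it follows that $\sigma^2\wedge\nu_a=0$ for every $a$. The identity
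\[
\om_s^2=(1-s)\,\om^2+s\,\om_1^2-s(1-s)\,(d\beta)^2
\]
then gives $q_s=(1-s)q_0+sq_1$ on the complex span of $dz_1,\dots,dz_k$. On this space $q_0$ is positive definite, since the kernel of a nonzero element is a complex plane, on which $\om^2>0$ by tameness. By \eqref{eqDiagonal}, $q_1$ is positive definite there too. As $d\log\pi=\sum_a dz_a/z_a$ lies in this space, the first half of \eqref{eqGoal} follows.

\medskip\noindent\textit{Step 3: Deforming the function.} Since $h$ is smooth in polar coordinates,
\[
d\log\pi_s=\sum_a\lambda_a+O(1),\qquad\lambda_a=\frac{dr_a}{r_a}+\Bigl(i+s\frac{\partial h}{\partial\theta_a}\Bigr)d\theta_a\in\nu_a\otimes\C.
\]
We have $|\lambda_a|=O(1/r_a)$. By admissibility and compactness of the fiber of $\hat\cX$ over $p$,
\[
\det(\lambda_a)=\frac1{r_a^2}\Bigl(1-s+s\,\frac{\partial\arg\pi_1}{\partial\theta_a}\Bigr)\geq\frac c{r_a^2}
\]
near $p$. With $r=\min_ar_a$, equation \eqref{eqDiagonal} now gives $q_1(d\log\pi_s)\geq c\,r^{-2}-O(r^{-1})$, while $|d\log\pi_s|=O(r^{-1})$. This proves the second half of \eqref{eqGoal}.
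\end{proof}

\end{document}
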